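\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\wt}{\operatorname{wt}}
\allowdisplaybreaks[3]

\title{On the modified secrecy function conjecture for $\ell$-modular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the modified secrecy function conjecture of Ernvall-Hyt\"onen and Sethuraman for every $\ell>1$. It fails in all even dimensions $n\geqslant16$, and for $\ell=2$ in no others. For $\ell\geqslant4$, no choice of reference lattice can repair it. In the remaining case $\ell=1$, which is the conjecture of Belfiore and Sol\'e, we prove it for the lattices of largest secrecy gain in each dimension, for all lattices outside an exponentially small part of the mass, and for all lattices obtained from binary self-dual codes by Construction A.
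\end{abstract}
\maketitle

\section{Introduction}

The secrecy gain was introduced by Belfiore and Oggier \cite{BO} in order to compare lattices used for coding on the Gaussian wiretap channel. It is built from the theta function
\[\Theta_\Lambda(y)=\sum_{x\in\Lambda}e^{-\pi\|x\|^2y},\qquad y\in\R_+,\]
and we write $\vartheta_3=\Theta_\Z$. An integral lattice $\Lambda$ of dimension $n$ is called $\ell$-modular if it is isometric to $\sqrt\ell\,\Lambda^\ast$. Its secrecy function is
\[\Xi_\Lambda(y)=\frac{\vartheta_3^n(\sqrt\ell\,y)}{\Theta_\Lambda(y)},\]
and its secrecy gain is the supremum of $\Xi_\Lambda$. Belfiore and Sol\'e \cite{BS} conjectured that for $\ell=1$ the supremum is attained at $y=1$. Oggier, Sol\'e and Belfiore \cite{OSB} conjectured that in general it is attained at the symmetry point $1/\sqrt\ell$. We call this the original conjecture.

Ernvall-Hyt\"onen and Sethuraman \cite{EHS} refuted the original conjecture for $\ell=4$. They proposed instead that the modified secrecy function
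\[\widetilde\Xi_\Lambda(y)=\frac{\Theta_{D^\ell}^{n/2}(y)}{\Theta_\Lambda(y)},\qquad\text{where}\quad D^\ell=\Z\oplus\sqrt\ell\,\Z,\]
always has a global maximum at $1/\sqrt\ell$, and confirmed this for a list of $2$-modular lattices. Vesalainen and Ernvall-Hyt\"onen \cite{VE} then refuted the original conjecture for every $\ell>1$. They showed that all their counterexamples satisfy the modified conjecture, and gave a polynomial test for it for eight further values of $\ell$. By \cite[Theorem 6]{VE}, the function $\Xi_{D^\ell}$ has its global minimum at $1/\sqrt\ell$. Since $\widetilde\Xi_\Lambda=\Xi_\Lambda/\Xi_{D^\ell}^{n/2}$, a lattice satisfying the original conjecture also satisfies the modified one.

We will show that the modified conjecture is false for every $\ell>1$. The lattice $E_8\oplus\sqrt\ell\,E_8$ is always a counterexample. There are also counterexamples of dimension $14$ for all $\ell\geqslant3$, and of dimension $12$ for all $\ell\geqslant5$ with $\ell\not\equiv1\pmod3$. For $\ell=2$, we prove that $16$ is the smallest possible dimension. Furthermore, the conjecture can fail by a factor exponential in $n$, and this remains so when $D^\ell$ is replaced by any other lattice if $\ell\geqslant4$, or by any lattice with an orthogonal basis if $\ell\in\{2,3\}$. On the other hand, for every $\ell\geqslant1$, both conjectures hold as soon as $\Theta_\Lambda(1/\sqrt\ell)\leqslant1+n/12$.

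This leaves the case $\ell=1$. It has been verified for the known extremal even lattices by Ernvall-Hyt\"onen \cite{EH}, in small dimensions by Lin and Oggier \cite{LO}, and for certain infinite families by Pinchak \cite{Pinchak}. For lattices coming from binary self-dual codes, Bollauf, Lin and Ytrehus \cite{BLY,BL} obtained sufficient conditions to be checked code by code. Kominers \cite{Kominers} recently proved the inequality $\Xi_\Lambda\geqslant1$ for all such lattices, without locating the maximum, and Shi, Dai and Sol\'e \cite{SDS} proved that inequality for other families. We do not settle the conjecture of Belfiore and Sol\'e in full. We prove it for every lattice of largest secrecy gain in its dimension, for all but a proportion $O(2^{-n/4})$ of the mass of each genus, and for a class containing all the lattices considered by Kominers.

The paper is organized as follows. Section \ref{gluing} describes a construction of $\ell$-modular lattices, which yields the counterexamples of Section \ref{counterexamples}. Section \ref{two} treats $\ell=2$, and Section \ref{normalizations} treats other reference lattices. Section \ref{large} contains the sufficient condition above, and Section \ref{unimodular} the results for $\ell=1$. Some technical lemmas on theta functions and on codes are postponed to Sections \ref{technical-theta} and \ref{technical-codes}.

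\section{A gluing construction}\label{gluing}

Let $K\subset\R^r$ be an integral lattice of determinant $d=[K^\ast:K]$. Let $\ell\in\Z_+$, and suppose that $d\mid\ell+\varepsilon$ for some $\varepsilon\in\{0,1\}$, where we choose $\varepsilon=0$ if possible. We define
\[L(K,\ell)=\bigl\{(u+\varepsilon v,\sqrt\ell\,v):u\in K,\ v\in K^\ast\bigr\}\subset\R^{2r}.\]
For $\varepsilon=0$ this is just $K\oplus\sqrt\ell\,K^\ast$.

\begin{lemma}\label{gluing-lemma}
The lattice $L=L(K,\ell)$ is $\ell$-modular. For $y\in\R_+$ we have
\[\frac{\sqrt d}{\widetilde\Xi_L(y)}=\frac1{\vartheta_3^r(\ell y)\,\vartheta_3^r(1/y)}\sum_{v\in K^\ast}e^{-\pi\ell y\|v\|^2}\sum_{w\in K^\ast}e^{-\pi\|w\|^2/y}\cos\bigl(2\pi\varepsilon\langle v,w\rangle\bigr),\]
and each of the inner sums is positive.
\end{lemma}

\begin{proof}
Let $x,x'\in L$ correspond to $(u,v)$ and $(u',v')$. Modulo $\Z$, their inner product is $(\ell+\varepsilon)\langle v,v'\rangle$, which is an integer because $dK^\ast\subseteq K$. Thus $L$ is integral, and its determinant is $d\cdot\ell^r/d=\ell^r$. For the isometry $J(a,b)=(-b,a)$ of $\R^{2r}$ we have
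\[\langle Jx,x'\rangle=\sqrt\ell\,\bigl(\langle u,v'\rangle-\langle v,u'\rangle\bigr)\in\sqrt\ell\,\Z.\]
Hence $\ell^{-1/2}JL\subseteq L^\ast$. Both lattices have determinant $\ell^{-r}$, so they are equal, and $L$ is $\ell$-modular.

By Poisson summation, the inner sum in the statement equals
\[\sqrt d\,y^{r/2}\sum_{u\in K}e^{-\pi y\|u+\varepsilon v\|^2}>0.\]
The double sum is therefore $\sqrt d\,y^{r/2}\,\Theta_L(y)$, while the denominator is $y^{r/2}\,\Theta_{D^\ell}^r(y)$.
\end{proof}

\section{Counterexamples}\label{counterexamples}

We apply the construction to the root lattices $E_8$, $E_7$ and $E_6$, whose determinants are $1$, $2$ and $3$.

\begin{theorem}\label{main}
The lattice $L(K,\ell)$ does not satisfy the modified conjecture in any of the following cases:
\begin{enumerate}
\item $K=E_8$ and $\ell\geqslant2$;
\item $K=E_7$ and $\ell\geqslant3$;
\item $K=E_6$, $\ell\geqslant5$ and $\ell\not\equiv1\pmod3$.
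\end{enumerate}
Consequently, for these $\ell$, both the modified and the original conjecture fail in every even dimension which is at least $16$, $14$ and $12$, respectively.
\end{theorem}

The proof uses six numerical inequalities, which are collected in Lemma \ref{numerical} below.

\begin{proof}
Let $L=L(K,\ell)$, let $r$ be the dimension of $K$, and put
\begin{equation}\label{QB}
Q(s)=\frac{\Theta_{K^\ast}(s)}{\vartheta_3^r(s)},\qquad B(s)=\frac{\Theta_{K^\ast}(s)-\Theta_K(s)}{\vartheta_3^r(s)}.
\end{equation}
Let $(\ell_0,s_0)$ be $(2,1)$, $(3,5/4)$ or $(5,17/10)$ in the three cases. Writing $H=\sqrt d/\widetilde\Xi_L$, we will show that $H(1/s_0)<H(1/\sqrt\ell)$.

Bounding the cosines in Lemma \ref{gluing-lemma} by $1$ gives
\begin{equation}\label{off-centre}
H(1/s_0)\leqslant Q(s_0)\,Q(\ell/s_0)\leqslant Q(s_0)\,\Theta_{K^\ast}(\ell/s_0).
\end{equation}
At the symmetry point we have two lower bounds. The cosine equals $1$ unless both $v$ and $w$ lie outside $K$, so that
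\begin{equation}\label{centre-one}
H(1/\sqrt\ell)\geqslant Q^2(\sqrt\ell)-2B^2(\sqrt\ell).
\end{equation}
Also, the inner sums are positive and the one with $v=0$ exceeds $1$, so that
\begin{equation}\label{centre-two}
H(1/\sqrt\ell)\geqslant\vartheta_3^{-2r}(\sqrt\ell).
\end{equation}

For $\ell=\ell_0$, the claim follows from \eqref{off-centre}, \eqref{centre-one} and the first inequality of Lemma \ref{numerical}. For $\ell=\ell_0+1$, the second inequality of that lemma says that the last expression in \eqref{off-centre} is smaller than the right-hand side of \eqref{centre-two}. The former decreases with $\ell$ and the latter increases, so the claim follows for all $\ell>\ell_0$.

Finally, adding copies of $D^\ell$ preserves $\ell$-modularity and does not change the modified secrecy function.
\end{proof}

\begin{example}
The lattice $L(E_8,\ell)=E_8\oplus\sqrt\ell\,E_8$ is even and rationally equivalent to $(D^\ell)^8$, so for $\ell=3$ the test of \cite[Theorem 9]{VE} applies to it. In the notation used there, comparing coefficients gives $1/\widetilde\Xi_L=P(g_3)$ with
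\[P(x)=1-16x+288x^2-1024x^3+256x^4.\]
The function $g_3$ takes its largest value $1/16$ at the symmetry point, and $P'(1/16)=33/4>0$. Thus the symmetry point is even a strict local minimum of $\widetilde\Xi_L$.
\end{example}

\section{The smallest dimension for $\ell=2$}\label{two}

We recall the following from \cite[Section IV]{EHS}, where it is derived from the work of Rains and Sloane \cite{RS}. Let $\vartheta_4(y)=\sum_{m\in\Z}(-1)^me^{-\pi m^2y}$, and let
\[f=\frac{\alpha\,(1-\alpha)}{4\,(1+\alpha)},\qquad\text{where}\quad\alpha=\frac{\vartheta_4^2}{\vartheta_3^2}.\]
Every $2$-modular lattice $\Lambda$ has even dimension $n$, and
\begin{equation}\label{polynomial}
\Theta_\Lambda=\Theta_{D^2}^{n/2}\,P(f)
\end{equation}
for a real polynomial $P$ of degree at most $n/4$. On $\R_+$ the function $f$ is positive, with maximum $f(1/\sqrt2)=(3-2\sqrt2)/4<1/22$.

\begin{theorem}\label{two-modular}
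Every $2$-modular lattice of dimension less than $16$ satisfies the modified conjecture.
\end{theorem}

\begin{proof}
Suppose that $\Z$ occurs exactly $j$ times in the unique decomposition of $\Lambda$ into indecomposable lattices. Since $\Lambda\cong\sqrt2\,\Lambda^\ast$, so does $\sqrt2\,\Z$, and the remaining summands form a $2$-modular lattice. As vectors of norm $1$ split off, we may remove $(D^2)^j$ and assume that there are no such vectors.

Let $N$ be the number of vectors of norm $2$, and write $P(x)=1+a_1x+a_2x^2+a_3x^3$. With $q=e^{-\pi y}$ we have $f=q-8q^2+\ldots$ and $\Theta_{D^2}^{n/2}=1+nq+n^2q^2/2+\ldots$, whence
\[a_1=-n,\qquad a_2=N-\frac{n\,(16-n)}2.\]
It is enough to show that $a_3\leqslant0$ and $a_2\leqslant11n$, for then $P$ is decreasing in $[0,1/22]$.

The identity \eqref{polynomial} remains valid when $q$ is replaced by $-q$. Its left-hand side then becomes $\sum_x(-1)^{\|x\|^2}q^{\|x\|^2}$. This is positive by Poisson summation, because the sign is a character of $\Lambda$, and the same applies to $D^2$. Also $\alpha$ is replaced by $\vartheta_3^2/\vartheta_4^2$, so that now $f\longrightarrow-\infty$ as $y\longrightarrow0+$. Hence $P$ takes positive values at arbitrarily large negative arguments, and $a_3\leqslant0$.

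For $n\leqslant6$ we have $a_2=0$, so let $8\leqslant n\leqslant14$. Since $\Lambda^\ast/\Lambda\cong\F_2^{n/2}$, the inner product on $\Lambda/2\Lambda$ has rank $n/2$. The vectors of norm $2$ form a root system whose Cartan matrix is alternating modulo $2$. The rank $\rho$ of this matrix modulo $2$ is therefore at most $6$, and at most $4$ if $n\leqslant10$. The possible components are $A_1$ and the following:
\[\begin{array}{c|cccccccccccc}
&A_2&A_3&A_4&A_5&A_6&A_7&D_4&D_5&D_6&D_7&D_8&E_6,\,E_7\\\hline
\text{rank mod }2&2&2&4&4&6&6&2&4&4&6&6&6\\
\text{roots}&6&12&20&30&42&56&24&40&60&84&112&72,\,126
\end{array}\]
Thus $N\leqslant21\rho+2n$. For $n=8$, $10$, $12$ and $14$, this gives $a_2\leqslant68$, $74$, $126$ and $140$, respectively, and so $a_2\leqslant11n$.
\end{proof}

\section{Other normalizations}\label{normalizations}

One might hope to save the conjecture by changing the reference lattice once more. Given any lattice $M$ of dimension $m$, let
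\[\Xi_\Lambda^M(y)=\frac{\Theta_M^{n/m}(y)}{\Theta_\Lambda(y)}.\]
The choices $M=\ell^{1/4}\,\Z$ and $M=D^\ell$ give $\Xi_\Lambda$ and $\widetilde\Xi_\Lambda$. For the definition of strong modularity, see \cite{RS} or \cite[Section 5]{VE}.

\begin{theorem}\label{no-normalization}
Let $\ell\geqslant2$ and let $M$ be a lattice. Assume that $\ell\geqslant4$ or that $M$ has an orthogonal basis. Then there are $y_1\in\R_+$, $c>1$ and even $\ell$-modular lattices $\Lambda$ of arbitrarily large dimension $n$ with
\[\Xi_\Lambda^M(y_1)\geqslant c^n\,\Xi_\Lambda^M(1/\sqrt\ell).\]
If $M$ has an orthogonal basis, these lattices can be taken to be strongly $\ell$-modular.
\end{theorem}

\begin{proof}
Write $y_0=1/\sqrt\ell$ and $F(y)=y^{1/4}\,\Theta_M^{1/m}(y)$. Suppose that $t>1$ satisfies
\begin{equation}\label{convexity}
\Theta_M(ty_0)\,\Theta_M(y_0/t)>\Theta_M^2(y_0).
\end{equation}
Then $F(y_1)>F(y_0)$ for some $y_1\in\{ty_0,y_0/t\}$. Since
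\[\Xi_\Lambda^M(y)=\frac{F^n(y)}{y^{n/4}\,\Theta_\Lambda(y)},\]
it suffices to find lattices for which $y^{n/4}\,\Theta_\Lambda(y)$ varies in $[y_0/t,ty_0]$ by at most a factor independent of $n$.

By Lemma \ref{averages} below, in every dimension $k\geqslant16$ divisible by $8$ there is an even unimodular lattice $U$ with $\Theta_U(1)\leqslant3$. By monotonicity and the relation $\Theta_U(1/y)=y^{k/2}\,\Theta_U(y)$, we have
\begin{equation}\label{flat}
\max\{1,y^{-k/2}\}\leqslant\Theta_U(y)\leqslant3\max\{1,y^{-k/2}\}
\end{equation}
for all $y\in\R_+$.

Let first $\ell\geqslant4$. For $\Lambda=U\oplus\sqrt\ell\,U$, the bounds \eqref{flat} give $1\leqslant y^{n/4}\,\Theta_\Lambda(y)\leqslant9$ in $[1/\ell,1]$, and this interval contains $[y_0/2,2y_0]$. So we only need \eqref{convexity} for $t=2$, which follows from the classical duplication argument (compare \cite{RSD}). For a class $\gamma\in M/2M$, put $\psi_\gamma=\sum_{x\in\gamma}e^{-\pi y_0\|x\|^2/2}$. Poisson summation gives $\psi_\gamma<\psi_0$ for $\gamma\neq0$, and the substitution $(x,x')\mapsto(x+x',x-x')$ gives
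\[\Theta_M^2(y_0)=\sum_\gamma\psi_\gamma^2<\psi_0\sum_\gamma\psi_\gamma=\Theta_M(2y_0)\,\Theta_M(y_0/2).\]

Now let $\ell\geqslant2$, and let $M$ have an orthogonal basis. Faulhuber and Steinerberger \cite{FS} proved that $\log\vartheta_3(e^x)$ is strictly convex, so \eqref{convexity} holds for every $t>1$. We take
\[\Lambda=\bigoplus_d\sqrt d\,U,\]
where $d$ runs over the exact divisors of $\ell$, that is, those coprime to $\ell/d$. Let $e$ be an exact divisor. Dualizing at the primes dividing $e$ and multiplying norms by $e$ replaces $d$ by $de/\gcd(d,e)^2$. This permutes the summands, so $\Lambda$ is strongly $\ell$-modular. Half of the $d$ are smaller than $\sqrt\ell$ and the other half are larger. Hence, in a neighbourhood of $y_0$ depending only on $\ell$, the bounds \eqref{flat} show that $y^{n/4}\,\Theta_\Lambda(y)$ is constant up to a factor of $3$ for each summand. It remains to choose $t$ close enough to $1$.
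\end{proof}

\section{Lattices with large secrecy gain}\label{large}

The next theorem shows that the symmetry point does give the secrecy gain of every lattice which is good enough there.

\begin{theorem}\label{criterion}
Let $L$ be an $n$-dimensional lattice with $\Theta_L(1/y)=y^{n/2}\,\Theta_L(y)$ for all $y\in\R_+$. Then
\[\frac{\vartheta_3^n(y)}{\Theta_L(y)}<\frac{\vartheta_3^n(1)}{\min\{\Theta_L(1),\,1+n/12\}}\]
for all $y\neq1$. In particular, for any $\ell\geqslant1$, an $n$-dimensional $\ell$-modular lattice $\Lambda$ with
\[\Theta_\Lambda(1/\sqrt\ell)\leqslant1+\frac n{12}\]
satisfies both the original and the modified conjecture.
\end{theorem}

\begin{proof}
The left-hand side is invariant under $y\mapsto1/y$, so let $y=1+\delta$ with $\delta>0$. Put $\mu=n/4$ and $t=\Theta_L(1)$. Differentiating the functional equation at $1$ gives $\sum_{x\in L}\pi\|x\|^2e^{-\pi\|x\|^2}=\mu t$. Jensen's inequality, applied to the nonzero vectors with the weights $e^{-\pi\|x\|^2}$, yields
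\[\Theta_L(1+\delta)>1+(t-1)\exp\!\left(-\frac{\delta\mu t}{t-1}\right).\]
The right-hand side increases with $t$, so we may replace $t$ by $T=\min\{t,1+n/12\}$. The function
\[g(s)=\frac{1-e^{-\delta s}}s=\int_0^\delta e^{-su}\,\mathrm du\]
is decreasing and convex, and $\mu T/(T-1)\geqslant\mu+3$. Hence
\begin{equation}\label{lower}
\Theta_L(1+\delta)>T\left(1-\mu\,g\!\left(\frac{\mu T}{T-1}\right)\right)\geqslant T\,\bigl(1-\mu\,g(\mu+3)\bigr).
\end{equation}

For $\Z^n$ we need a bound in the opposite direction, and this is an instance of Bennett's inequality \cite{Bennett}. Let $V=\pi\|x\|^2$, where $x\in\Z^n$ is chosen with probability $e^{-\pi\|x\|^2}/\vartheta_3^n(1)$. The coordinates are independent, and $V$ has mean $\mu$ and variance
\[n\left(\frac{\vartheta_3''(1)}{\vartheta_3(1)}-\frac1{16}\right)=n\cdot0.7236\ldots<3\mu.\]
Thus $\E V^2/\mu<\mu+3$. Applying Jensen's inequality to $g$, with the probabilities reweighted by $V/\mu$, we get
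\[\frac{\vartheta_3^n(1+\delta)}{\vartheta_3^n(1)}=1-\E\bigl(V\,g(V)\bigr)\leqslant1-\mu\,g\!\left(\frac{\E V^2}\mu\right)\leqslant1-\mu\,g(\mu+3).\]
Together with \eqref{lower}, this proves the first claim. The second follows by taking $L=\ell^{-1/4}\Lambda$.
\end{proof}

\begin{example}
The lattices $K_{12}$ and $H4$, which were treated in \cite{VE} by means of polynomials, have $\Theta_{K_{12}}(1/\sqrt3)\approx1.62<2$ and $\Theta_{H4}(1/\sqrt5)\approx1.50<5/3$. Hence they satisfy even the original conjecture.
\end{example}

\section{Conjecture of Belfiore and Sol\'e}\label{unimodular}

In this section $\ell=1$, and the two conjectures coincide. The unimodular lattices of a given dimension form at most two genera, the odd and the even one. The mass of a set of isometry classes is the sum of the numbers $1/|\operatorname{Aut}\Lambda|$.

\begin{theorem}\label{optimal}
Every unimodular lattice having the largest secrecy gain in its dimension satisfies the conjecture of Belfiore and Sol\'e. Moreover, in each genus of $n$-dimensional unimodular lattices, the counterexamples, if any, make up a proportion $O(2^{-n/4})$ of the mass.
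\end{theorem}

\begin{proof}
For $n\leqslant7$ the only lattice is $\Z^n$. For $n\geqslant8$ there is a unimodular lattice $\Lambda_0$ with $\Theta_{\Lambda_0}(1)<1+n/12$. Indeed, for $n\geqslant16$ this follows from Lemma \ref{averages}. For $8\leqslant n\leqslant11$ we take $E_8\oplus\Z^{n-8}$, and for $12\leqslant n\leqslant15$ we take $D_{12}^+\oplus\Z^{n-12}$. Their values at $1$ are $\frac34\vartheta_3^n(1)$ and $\frac58\vartheta_3^n(1)$, where $\vartheta_3(1)=1.0864\ldots$, and these are small enough.

If $\Lambda$ is a counterexample, then Theorem \ref{criterion} gives $\Theta_\Lambda(1)>1+n/12$, and hence
\[\sup\Xi_\Lambda\leqslant\frac{\vartheta_3^n(1)}{1+n/12}<\Xi_{\Lambda_0}(1).\]
This proves the first claim. For $n\geqslant24$, a counterexample has $\Theta_\Lambda(1)-2>1$, so the second claim follows from Lemma \ref{averages} and Chebyshev's inequality.
\end{proof}

The following theorem also covers many lattices whose theta functions are far too large for Theorem \ref{criterion}. The lattices obtained from binary self-dual codes by Construction A are exactly those with $k=0$.

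\begin{theorem}\label{codes}
Let $\Lambda$ be an $n$-dimensional unimodular lattice containing $A_1^j\oplus A_2^k$, where $j+2k=n$. Then $\Lambda$ satisfies the conjecture of Belfiore and Sol\'e. If $k=0$ and $\Lambda\not\cong\Z^n$, then $\Xi_\Lambda$ is strictly increasing in $\left]0,1\right]$ and strictly decreasing in $\left[1,\infty\right[$.
\end{theorem}

\begin{proof}
The glue group of $\Lambda$ is a subgroup of $\F_2^j\times\F_3^k$, and so it is the product of a binary and a ternary code. The lattice splits accordingly. We may therefore assume that $\Lambda$ is obtained from $A^m$, where $A=A_{p-1}$ and $p\in\{2,3\}$, by gluing with a code $C\subseteq\F_p^m$. This code is self-dual because $\Lambda$ is unimodular.

Let $a=\Theta_A$, and let $b$ be the theta function of a nonzero class of $A^\ast/A$, which does not depend on the class. Put $x=b/a$. Poisson summation gives $0<x<1$ and $a(1)+(p-1)\,b(1)=\sqrt p\,a(1)$, so that $x(1)=1/(1+\sqrt p)$. We have $\Theta_\Lambda=a^m\,W_C(x)$, where $W_C(x)=\sum_{c\in C}x^{\wt c}$ and $\wt$ is the Hamming weight.

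We compare $\Lambda$ with the lattice
\[N_p=\{(v,w)\in A^\ast\oplus A^\ast:v-w\in A\}.\]
It is isometric to its dual via $(v,w)\mapsto(v,-w)$, and its theta function is $a^2\,(1+(p-1)x^2)$. Thus
\[\Xi_\Lambda=\left(\frac{\vartheta_3^{2p-2}}{\Theta_{N_p}}\right)^{m/2}\frac1{R(x)},\qquad\text{where}\quad R(x)=\frac{W_C(x)}{(1+(p-1)x^2)^{m/2}}.\]
By Lemma \ref{code-lemma} below, the factor $1/R(x(y))$ has a global maximum at $y=1$. For $p=2$ the other factor is constant, since $N_2\cong\Z^2$. For $p=3$ it has a global maximum at $1$ by Theorem \ref{criterion}, since
\[\Theta_{N_3}(1)=(3-\sqrt3)\,\Theta_{A_2}^2(1)=1.296\ldots<1+\frac4{12}.\]
This proves the first claim.

Let finally $p=2$. Then $x^2=(\vartheta_3^2-\vartheta_4^2)/(\vartheta_3^2+\vartheta_4^2)$, which is strictly decreasing in $y$ by the product formula for $\vartheta_4/\vartheta_3$. Since $R$ is a rational function, the monotonicity in Lemma \ref{code-lemma} is strict unless $R$ is constant. In that case $\Theta_\Lambda=\vartheta_3^n$, so $\Lambda$ has $2n$ vectors of norm $1$ and is isometric to $\Z^n$.
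\end{proof}

\begin{remark}
Since $\Xi_\Lambda(y)\longrightarrow1$ as $y\longrightarrow\infty$, the case $k=0$ contains the inequality $\Theta_\Lambda\leqslant\Theta_{\Z^n}$ of Kominers \cite{Kominers}, together with its case of equality.
\end{remark}

\section{Technical lemmas on theta functions}\label{technical-theta}

\begin{lemma}\label{numerical}
Let $(K,\ell_0,s_0)$ be $(E_8,2,1)$, $(E_7,3,5/4)$ or $(E_6,5,17/10)$. Let $r$ be the dimension of $K$, let $\ell_1=\ell_0+1$, and let $Q$ and $B$ be as in \eqref{QB}. Then
\[Q(s_0)\,Q(\ell_0/s_0)<Q^2(\sqrt{\ell_0})-2B^2(\sqrt{\ell_0})\quad\text{and}\quad Q(s_0)\,\Theta_{K^\ast}(\ell_1/s_0)<\vartheta_3^{-2r}(\sqrt{\ell_1}).\]
\end{lemma}

\begin{proof}
With $q=e^{-\pi s}$, we have the standard expansions \cite[Chapter 4]{CS}
\begin{align*}
\Theta_{E_8}(s)&=1+240\,q^2+2160\,q^4+6720\,q^6+\ldots,\\
\Theta_{E_7^\ast}(s)&=1+56\,q^{3/2}+126\,q^2+576\,q^{7/2}+756\,q^4+\ldots,\\
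\Theta_{E_6^\ast}(s)&=1+54\,q^{4/3}+72\,q^2+432\,q^{10/3}+270\,q^4+\ldots
\end{align*}
In each case, $\Theta_K$ consists of the terms with even integer exponents. The omitted tails decrease with $s$ and are smaller than $10^{-5}$ for $s\geqslant s_0$. This is seen by evaluating at $s_0$ the closed forms
\[a^8+14a^4b^4+b^8,\qquad a^7+7a^4b^3+7a^3b^4+b^7,\qquad a^3+6ab^2+2b^3\]
of the three series. Here $a$ and $b$ are as in the proof of Theorem \ref{codes}, with $p=2$ in the first two and $p=3$ in the third. We obtain the following values, each with an error less than $10^{-4}$:
\[\begin{array}{|c|ccc|}\hline
&E_8&E_7&E_6\\\hline
Q(s_0)&0.7500&0.9190&0.9871\\
Q(\ell_0/s_0)&0.9714&0.9933&0.9991\\
Q(\sqrt{\ell_0})&0.8579&0.9587&0.9940\\
B(\sqrt{\ell_0})&0&0.0150&0.0046\\
\Theta_{K^\ast}(\ell_1/s_0)&1.0000&1.0000&1.0000\\
\vartheta_3^{-2r}(\sqrt{\ell_1})&0.8710&0.9491&0.9891\\\hline
\end{array}\]
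Allowing for these errors, each of the six inequalities holds with a margin of more than $10^{-3}$.
\end{proof}

The use of Siegel's theorem to produce lattices of large secrecy gain goes back to \cite{BS,OSB}. We also need the second moment.

\begin{lemma}\label{averages}
Let $\E$ denote the mean, weighted by mass, over a genus of unimodular lattices of dimension $n\geqslant16$. Then
\[\E\,\Theta_\Lambda(1)<2.2\qquad\text{and}\qquad\E\,\bigl(\Theta_\Lambda(1)-2\bigr)^2=O(2^{-n/4}).\]
\end{lemma}

\begin{proof}
Let $g\in\{1,2\}$. By the analytic form of Siegel's theorem \cite{Siegel}, the mean of the theta series of degree $g$ is the Eisenstein series
\[\sum_{(C,D)}H(C,D)\det(CZ+D)^{-n/2}.\]
Here $(C,D)$ runs over the coprime symmetric pairs of $g\times g$ integer matrices modulo $\mathrm{GL}_g(\Z)$, and $H(C,D)$ is a normalized Gauss sum, which for a unimodular genus has modulus $0$ or $1$. For $g=1$, the pairs $(0,1)$ and $(1,0)$ contribute $1$ and $(-iZ)^{-n/2}$. The series $\sum|\det(CZ+D)|^{-s}$ converges for $s>g+1$.

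At $Z=iI$, the theta series of degree $g$ equals $\Theta_\Lambda^g(1)$. For $g=1$ we get
\[\E\,\Theta_\Lambda(1)\leqslant\frac12\sum_{\gcd(c,d)=1}(c^2+d^2)^{-4}=2.13\ldots\]
In general, $|\det(iC+D)|^2=\det(CC^T+DD^T)$ is a positive integer. By the Cauchy--Binet formula, it equals $1$ only if the rows of $(C\ D)$ span a coordinate sublattice of $\Z^{2g}$, and exactly $2^g$ of these come from symmetric pairs. All the other terms together contribute $O(2^{-n/4})$, by comparison with the convergent series for $s=8$. Hence
\[\E\,\Theta_\Lambda(1)=2+O(2^{-n/4})\qquad\text{and}\qquad\E\,\Theta_\Lambda^2(1)\leqslant4+O(2^{-n/4}),\]
and the second claim follows by expanding the square.
\end{proof}

\section{A technical lemma on self-dual codes}\label{technical-codes}

The proof below combines the random-cluster expansion of Fortuin and Kasteleyn \cite{FK} with the covariance proof of the inequality of Moore and Shannon \cite{MS}, for which see \cite[Section 2.5]{Grimmett}. We use the FKG inequality \cite{FKG} in the following form. If a strictly positive probability measure $\nu$ on the subsets of a finite set satisfies $\nu(S\cup S')\,\nu(S\cap S')\geqslant\nu(S)\,\nu(S')$, then any two nondecreasing functions have nonnegative covariance.

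\begin{lemma}\label{code-lemma}
Let $p$ be a prime, let $C\subseteq\F_p^m$ be a self-dual code, and let $x_0=1/(1+\sqrt p)$. Then
\[R(x)=\frac{W_C(x)}{(1+(p-1)x^2)^{m/2}}\]
is nonincreasing in $\left]0,x_0\right]$ and nondecreasing in $\left[x_0,1\right[$.
\end{lemma}

\begin{proof}
Fix a coordinate $i$. For $e\in\F_p$, let $C_e$ be the set of words of $C$ with $c_i=e$, with that coordinate deleted. The $i$th unit vector does not belong to $C=C^\perp$, so $C_1$ is a coset of the linear code $C_0$, different from $C_0$. Put
\[\rho_i(x)=\frac{W_{C_1}(x)}{W_{C_0}(x)}.\]
Every $C_e$ with $e\neq0$ is a scalar multiple of $C_1$, and so $W_C=W_{C_0}\,(1+(p-1)x\rho_i)$. Writing the weight of a word as a sum over the coordinates, we get
\[\frac{x\,R'(x)}{R(x)}=\sum_{i=1}^m\left(\frac{(p-1)\,x\,\rho_i(x)}{1+(p-1)\,x\,\rho_i(x)}-\frac{(p-1)\,x^2}{1+(p-1)\,x^2}\right).\]
It is therefore enough to show that $\rho=\rho_i$ satisfies $\rho(x)\leqslant x$ for $x\leqslant x_0$, and $\rho(x)\geqslant x$ for $x\geqslant x_0$.

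The function on $\F_p$ which equals $1$ at $0$ and $x_0$ elsewhere is fixed by the unitary Fourier transform, and the indicator of $0$ is sent to the constant $p^{-1/2}$. Poisson summation over $C$, with the indicator in coordinate $i$ and the former function in all the others, gives
\[W_{C_0}(x_0)=p^{-1/2}\bigl(W_{C_0}(x_0)+(p-1)\,W_{C_1}(x_0)\bigr).\]
Hence $\rho(x_0)=x_0$.

For a set $S$ of coordinates other than $i$, let $C_0(S)$ be the subcode of $C_0$ supported in $S$. Let $\chi(S)$ be $1$ if some word of $C_1$ is supported in $S$, and $0$ otherwise. The number of such words is $\chi(S)\,|C_0(S)|$. For $0<x<1$, let $\nu_x$ be the probability measure with $\nu_x(S)$ proportional to
\[x^{|S|}\,(1-x)^{m-1-|S|}\,|C_0(S)|.\]
The sum of $x^{|S|}(1-x)^{m-1-|S|}$ over the sets $S$ containing the support of a word $c$ is $x^{\wt c}$. It follows that $\rho(x)$ is the mean of $\chi$ under $\nu_x$, and in particular $0<\rho(x)<1$.

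The measure $\nu_x$ satisfies the hypothesis of the FKG inequality, because
\[C_0(S)\cap C_0(S')=C_0(S\cap S')\qquad\text{and}\qquad C_0(S)+C_0(S')\subseteq C_0(S\cup S').\]
Both $\chi(S)$ and $|S|-\chi(S)$ are nondecreasing functions of $S$. Therefore
\[x\,(1-x)\,\rho'(x)=\operatorname{Cov}\bigl(|S|,\chi\bigr)=\operatorname{Cov}\bigl(|S|-\chi,\chi\bigr)+\rho\,(1-\rho)\geqslant\rho\,(1-\rho).\]
This says that
\[\log\frac{\rho(x)}{1-\rho(x)}-\log\frac x{1-x}\]
is nondecreasing in $\left]0,1\right[$. It vanishes at $x_0$, and the required inequalities follow.
\end{proof}

\end{document}
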